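\documentclass[fleqn,10pt]{wlscirep}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Var}{\mathrm{Var}}

\title{Scattering-lens based quantum imaging beyond the mean-transmission limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Squeezed light lowers the noise of the focus behind a scattering lens. However, a lens of mean transmission $1/s$ caps the gain in signal-to-noise ratio at $s/(s-1)$, however strong the squeezing. We show that the cap is removed when the speckle around the focus serves as a noise reference. With one squeezed vacuum of strength $g$ and one homodyne detector, a thick lossless diffusive lens gives the gain $1+(\nu/s)\arctan\nu$, where $\nu^2=e^{2g}-1$. For $s=6$ and $g=1.5$ this is $1.98$ instead of $1.19$, and it is optimal among bright inputs with the same number of non-coherent photons. We then allow arbitrary inputs of root-mean-square photon number $N$. For every passive lens and lossless object, the largest quantum Fisher information is determined to within a factor of ten, including the regime where the existing loss bound diverges. For a phase object behind an ideal many-channel diffusive lens, it lies asymptotically between $4.31\,N^{3/2}/s^2$ and $4.84\,N^{3/2}/s^2$. Shot-noise scaling can thus be beaten through an opaque medium without detecting any reflected light.
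\end{abstract}

\begin{document}
\flushbottom
\maketitle
\thispagestyle{empty}

\section*{Introduction}

A disordered medium illuminated by a shaped wavefront can act as a lens \cite{vellekoop2007}. Scanning its focus across a small object has produced images with sub-$100$ nm resolution in the visible \cite{van2011}. With laser light, the quality of such an image is limited by shot noise, even when the wavefront is optimized for information \cite{bouchet2021}.

Li and Yao \cite{li2021} proposed to feed every input channel of the lens with a bright squeezed state. They found that the Fano factor of the focus drops to
\begin{equation}
F_0=1-\frac{1-e^{-2g}}{s},
\label{F0}
\end{equation}
where $g$ is the squeezing strength and $s=L/l$ is the thickness in units of the transport mean free path. The signal-to-noise ratio (SNR) improves by $1/F_0$, and the resolution improves with it. This gain is always below $s/(s-1)$, which is $1.2$ for their estimate $s\approx6$ of the lens in Ref.~\cite{van2011}. No other input can lower the Fano factor below $1-1/s$, since the focus alone is the output of an attenuator.

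Later work has approached the problem from two sides. (I) If the scattering is lossless and all channels on both sides of the medium are accessible, shaped squeezed light gives a Fisher information proportional to the square of the photon number \cite{rachbauer2024,weimar2026}. (II) If every mode suffers loss, the information is at most linear in the photon number \cite{escher2011,demkowicz2012}. Nadarloo and Gholami Ahangaran \cite{nadarloo2026} recently obtained the sharp coefficient of this linear bound for any multimode passive system, and showed that bright, strongly squeezed light approaches it.

A scattering lens used in transmission falls between these cases. Most of the light is reflected and lost, so (I) does not apply. Yet the lens has open eigenchannels whose transmissions accumulate at unity \cite{dorokhov1984,beenakker1997}, and these make the coefficient in (II) diverge with the number of channels.

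Here we treat this intermediate case. First, we find the optimal SNR for bright light at any finite squeezing, and obtain it in closed form for a diffusive lens. Second, we give upper and lower bounds at finite photon number that match up to a constant for every lens. Third, we show that the optimal information behind a diffusive lens grows as the $3/2$ power of the photon number, and that the proposed scheme attains at least $89\%$ of it.

\section*{Results}

\subsection*{Quantized light behind the scattering lens}

Let the columns $\hat a$ and $\hat b$ contain the annihilation operators of the controlled inputs and of the $M$ transmitted modes. The remaining inputs $\hat v$ are in vacuum. The remaining outputs $\hat c$, which describe reflection and any absorption, are not observed. They are related by a unitary matrix,
\begin{equation}
\begin{pmatrix}\hat b\\ \hat c\end{pmatrix}
=\begin{pmatrix}t&\rho\\ r&\rho'\end{pmatrix}
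\begin{pmatrix}\hat a\\ \hat v\end{pmatrix},
\qquad \T\equiv tt^\dagger=1-\rho\rho^\dagger .
\label{io}
\end{equation}
The transmission matrix $t$ is taken to be known. For any vector $x$ we write $\hat b_x=x^\dagger\hat b$, and likewise for the other columns. The quadrature $\hat X[\hat b_x]=\hat b_x+\hat b_x^\dagger$ has vacuum variance $\|x\|^2$.

The focus is a unit vector $u$, with total transmission $T_b=u^\dagger\T u$. We define
\begin{equation}
\lambda=e^{2g},\qquad \kappa=1-\frac1\lambda,\qquad V=1-\kappa\T,\qquad G(\lambda)=u^\dagger V^{-1}u .
\label{defs}
\end{equation}
Before disorder averaging, the Fano factor of Ref.~\cite{li2021} is $F_0=1-\kappa T_b=u^\dagger Vu$.

By a \emph{diffusive lens} we mean the standard isotropic random-matrix model \cite{beenakker1997}. The eigenvectors of $\T$ form a Haar-distributed unitary matrix, independent of the eigenvalues. As $M\to\infty$ the eigenvalues follow the bimodal law \cite{dorokhov1984,nazarov1994}, normalized as in Ref.~\cite{goetschy2013}:
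\begin{equation}
T=1/\cosh^2x,\qquad x\ \text{uniform on}\ [0,s].
\label{bimodal}
\end{equation}
Then $T_b=\tanh(s)/s$, which equals $1/s$ to better than $0.1\%$ for $s\ge4$. Results that do not mention $s$ hold for every matrix $t$ with $\|t\|\le1$.

\subsection*{Signal-to-noise ratio}

\subsubsection*{Variance of the compensated photon number}

The squeezing that misses the focus is partly carried by the surrounding speckle, which we call the halo. The noise of the halo is therefore correlated with that of the focus and can be subtracted from it. Put
\begin{equation}
w=V^{-1}u,\qquad h=w/G-u .
\label{modes}
\end{equation}
Since $u^\dagger h=0$, the mode $h$ lies in the halo and bypasses an object that covers only the focus. The scheme has three steps.

(i) A single squeezed vacuum is injected in the wavefront $t^\dagger w$, with $\hat X[\hat a_{t^\dagger w}]$ squeezed.

(ii) The input is displaced by a coherent amplitude $\alpha$ that forms the focus, $u^\dagger t\alpha=\sqrt n$. Any focusing wavefront may be used, including the phase-only one of Ref.~\cite{li2021}.

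(iii) The photons in the focus are counted, the mode $h$ is measured by homodyne detection, and the records are combined into
\begin{equation}
\hat m=\hat b_u^\dagger\hat b_u+\sqrt n\,\big(\hat X[\hat b_h]-\langle\hat X[\hat b_h]\rangle\big).
\label{mhat}
\end{equation}

As derived in Methods, the mean and variance are exactly
\begin{equation}
\langle\hat m\rangle=n+\xi\sinh^2g,\qquad
\Var\,\hat m=\frac nG+2\xi^2\sinh^2g\cosh^2g+\xi(1-\xi)\sinh^2g ,
\label{var}
\end{equation}
where $\xi\le T_b$ is the fraction of the squeezed mode that reaches the focus. For bright light the effective Fano factor is $1/G$, and the SNR is
\begin{equation}
R=\frac{\langle\hat m\rangle^2}{\Var\,\hat m}\simeq nG .
\label{snr}
\end{equation}
The Cauchy--Schwarz inequality gives $(u^\dagger Vu)(u^\dagger V^{-1}u)\ge1$. Hence $G\ge1/F_0$ for every lens. For $g>0$ the inequality is strict unless the focus is an eigenvector of $\T$.

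\subsubsection*{Gain of a diffusive lens}

For a diffusive lens $G$ is self-averaging, and as $M\to\infty$ it tends to
\begin{equation}
G=1+\frac{\nu}{s}\arctan(\nu\tanh s),\qquad \nu=\sqrt{e^{2g}-1}.
\label{Gdiff}
\end{equation}
At strong squeezing $G\simeq\pi e^{g}/(2s)$, which is unbounded for every thickness. Table~\ref{tab} compares the gains. For $s=6$, squeezing of $4.4$ dB already exceeds what the focus alone can give with infinite squeezing. The scheme uses one squeezer in place of $M$, and at equal $n$ it sends no more photons onto the object.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Detected light & $s=4$ & $s=6$ & $s=8$\\
\hline
Focus only \cite{li2021}, $g=1.5$ & 1.31 & 1.19 & 1.13\\
Focus only \cite{li2021}, $g\to\infty$ & 1.33 & 1.20 & 1.14\\
Focus and halo, Eq.~(\ref{Gdiff}), $g=1.5$ & 2.47 & 1.98 & 1.73\\
Focus and reflection, Eq.~(\ref{refl}), $g=1.5$ & 2.12 & 1.55 & 1.36\\
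\hline
\end{tabular}
\caption{Gain $R/n$ over coherent light for a lossless diffusive lens, evaluated from the closed formulas.}
\label{tab}
\end{table}

\subsubsection*{Optimality for bright light}

To compare with arbitrary states and detectors we use the quantum Fisher information $I$ of the transmitted light. It bounds the variance of locally unbiased estimates of a parameter $\theta$ near a known operating point \cite{braunstein1994}.

Let the object multiply the focus amplitude by $\tau(\theta)$, where either $|\tau|<1$ or $\tau$ is a pure phase. Consider inputs $\hat D(\alpha)|\psi\rangle$, where $\hat D$ is the displacement operator and $|\psi\rangle$ is any fixed state whose photon number has mean at most $\sinh^2g$ and finite variance. This state may be multimode, non-Gaussian, or entangled with an idler that is measured as well. We prove in Methods that, as $n\to\infty$,
\begin{equation}
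I\le\frac{4n\,|\partial_\theta\tau|^2}{1-|\tau|^2+|\tau|^2/G}+O(\sqrt n),
\label{bright}
\end{equation}
and that the leading term is attained by squeezing the wavefront $t^\dagger w$ and using homodyne detection. That wavefront does not depend on the object. In this sense $1/G$ is the smallest effective Fano factor that the lens allows.

\subsection*{Scaling with the photon number}

\subsubsection*{Arbitrary lens}

We now drop the assumption of bright light and count every photon sent into the lens. Let $I_{\max}(N)$ be the supremum of $I$ over all input states, with or without idlers, that satisfy $\langle\hat N^2\rangle\le N^2$, where $\hat N=\hat a^\dagger\hat a$. This class contains all states with at most $N$ photons. The second moment is constrained because rare components with many photons can inflate $I$ at a fixed mean \cite{hofmann2009}. The local oscillator passes through neither the lens nor the object and is not counted.

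Let the object act on the transmitted modes as any unitary matrix $O_\theta$, with generator $K=-iO_\theta^\dagger\partial_\theta O_\theta$. It may extend over many modes. Define the operator norm
\begin{equation}
W(\lambda)=\Big\|\,t^\dagger K\big[1-(1-1/\lambda)\T\big]^{-1}Kt\,\Big\| .
\label{W}
\end{equation}
Then, for every lens and every $N\ge1$,
\begin{equation}
\tfrac85\,N\,W(N)\;\le\;I_{\max}(N)\;\le\;15\,N\,W(N).
\label{twosided}
\end{equation}
The lower bound is reached with one displacement, one squeezer and one homodyne detector. Equation~(\ref{twosided}) therefore fixes the whole crossover from quadratic to linear scaling, up to a universal factor, in terms of classical scattering data.

\subsubsection*{Diffusive lens}

For a phase object in the focus, $K=uu^\dagger$ and $W=T_bG$. Equations~(\ref{Gdiff}) and (\ref{twosided}) then give the exponent $3/2$. A finer argument nearly fixes the constant as well. Taking first $M\to\infty$ and then $N\to\infty$, we obtain
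\begin{equation}
\frac{12\pi}{18^{3/4}}-o(1)\;\le\;\frac{s\,I_{\max}(N)}{T_b\,N^{3/2}}\;\le\;\frac{8\pi}{3^{3/2}}+o(1).
\label{law}
\end{equation}
The two constants are $4.31$ and $4.84$, and $T_b\simeq1/s$. The lower one is reached by putting a quarter of the photons into the squeezed vacuum. No state and no measurement can improve on this by more than $13\%$ asymptotically.

The phase uncertainty thus falls as $N^{-3/4}$. If only the focus is detected, every input obeys $I\le4NT_b/(1-T_b)$ \cite{escher2011}, and the uncertainty falls no faster than $N^{-1/2}$.

The exponent has a simple interpretation. An eigenchannel preserves squeezing by a factor $\lambda$ if $1-T\simeq x^2\lesssim1/\lambda$. Such channels make up a fraction of about $1/(s\sqrt\lambda)$ of the focus, and each gives a gain of order $\lambda$. The net gain is of order $\sqrt\lambda/s$, and the photon budget allows $\lambda\sim N$.

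\subsection*{Resolution}

Reference~\cite{li2021} measures resolution with the model of Beskrovnyy and Kolobov \cite{b2005}. There the object field is reconstructed from its first $Q$ prolate spheroidal components, with mean amplitudes $A_k$ and eigenvalues $\Lambda_k$. For bright coherent light the SNR of the reconstruction is
\begin{equation}
R^{(r)}=\Big(\sum_{k<Q}|A_k|^2\Big)^2\Big/\sum_{k<Q}\frac{|A_k|^2}{\Lambda_k}.
\label{BK}
\end{equation}
The largest $Q$ with $R^{(r)}\ge1$ sets the super-resolution factor, which we denote by $J_{\rm coh}(n)$.

In the same model, halo subtraction behind a diffusive lens multiplies $R^{(r)}$ by $G$ for any chosen $Q$ (see Methods). Since $R^{(r)}\propto n$, the super-resolution factor becomes
\begin{equation}
J(n)=J_{\rm coh}(Gn),
\label{J}
\end{equation}
compared with $J_{\rm coh}(n/F_0)$ without subtraction. A given resolution therefore needs a dose smaller by the factor $GF_0$, which is $1.67$ for $s=6$ and $g=1.5$ with complete collection. If the pupil blocks part of the halo, $G$ must be taken from Eq.~(\ref{filter}) below. At a fixed dose $J$ itself grows slowly, because the $\Lambda_k$ decay rapidly.

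\section*{Discussion}

\subsection*{Comparison with previous schemes and bounds}

The closest general result is Theorem 3 of Ref.~\cite{nadarloo2026}. For a passive transfer matrix $S(\theta)$ with $\|S\|<1$, it states that $I\le4\langle\hat N\rangle\|(1-SS^\dagger)^{-1/2}\partial_\theta S\|^2$. For a lossless object this reads $I\le4\langle\hat N\rangle W(\infty)$, which is sharp when $N\to\infty$ at a fixed lens. For a diffusive lens, $W(\infty)$ diverges as $M\to\infty$, so that bound overestimates the information at a given $N$ by an arbitrarily large factor. Equation~(\ref{twosided}) shows that the relevant quantity is $W(N)$, and it also covers $\|t\|=1$. For unitary $t$ it gives the quadratic scaling of Refs.~\cite{rachbauer2024,weimar2026}.

Several ingredients are known. The role of the inverse covariance matrix for bright Gaussian light, and the sufficiency of one squeezed mode, are due to Pinel \textit{et al.} \cite{pinel2012}. Distributing one squeezed vacuum over lossy channels and weighting the homodyne records is the basis of distributed sensing \cite{zhuang2018}. Single-mode versions of the argument behind Eq.~(\ref{bright}) appear in Refs.~\cite{latune2013,reciprocity2026}. Subtraction of correlated noise underlies twin-beam imaging \cite{brida2010}, and correlations between output pixels have been used to reduce noise in nonlinear fibers \cite{sloan2025}. Our upper bounds use the purification method \cite{fujiwara2008,escher2011,demkowicz2012}, and balance its quadratic and linear terms at finite $N$ as in Ref.~\cite{kolodynski2013}.

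To our knowledge, the optimal gain of a diffusive lens (\ref{Gdiff}), the uniform two-sided bound (\ref{twosided}) and the law (\ref{law}) are new.

\subsection*{SNR with incomplete channel control}

Suppose that only random fractions $m_1$ of the inputs and $m_2$ of the outputs are accessible, with the focus among the latter. The filtered-matrix theory of Goetschy and Stone \cite{goetschy2013} then gives
\begin{equation}
G=1+\frac{y}{m_2},\qquad y=\frac{\mu}{s}\arctan(\mu\tanh s),\qquad
\frac{\mu^2}{1+\mu^2}\,\frac{(1+y)^2}{(m_1+y)(m_2+y)}=\kappa ,
\label{filter}
\end{equation}
where $\mu$ is the smallest positive solution. The focus alone gives $1/(1-m_1\kappa T_b)$. For $s=6$ and $g=1.5$, the two gains are $1.45$ and $1.17$ at $m_1=m_2=0.9$. They are $1.11$ and $1.09$ at $m_1=m_2=0.5$. A large advantage thus requires access to most channels, with control of both amplitude and phase.

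\subsection*{Reflected light as the noise reference}

If the halo cannot be collected, the light reflected by a lossless lens can take its place. Equations~(\ref{var}) and (\ref{bright}) apply with $t$ replaced by the matrix whose rows are $u^\dagger t$ and those of $r$. For a diffusive lens the optimal gain is then given by
\begin{equation}
\frac1{G_{\rm refl}}=1-\frac{\sqrt\kappa}{s}\,\mathrm{artanh}\big(\sqrt\kappa\tanh s\big).
\label{refl}
\end{equation}
This also exceeds the focus-only limit in Table~\ref{tab}, and it needs only the focus detector behind the object.

\subsection*{Effect of photon loss and of a finite number of channels}

A uniform efficiency $\eta$ replaces $\T$ by $\eta\T$. Equation~(\ref{Gdiff}) then holds with $\nu^2=\eta\kappa/(1-\eta\kappa)$. For $s=6$, $g=1.5$ and $\eta=0.9$ the gain is $1.48$, against $1.17$ for the focus alone. Loss bounds $\nu^2$ by $\eta/(1-\eta)$, so by Eq.~(\ref{twosided}) the $3/2$ law gives way to linear growth at $N\sim1/(1-\eta)$.

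A finite $M$ has a similar effect. The values of $x$ in Eq.~(\ref{bimodal}) are spaced by about $s/M$, which suggests that Eq.~(\ref{law}) applies for $s^2\ll N\ll(M/s)^2$. This window is an estimate, whereas Eq.~(\ref{twosided}) holds for each finite lens. Equation~(\ref{law}) should be read as the limit set by the disorder itself, with otherwise ideal optics.

\section*{Conclusions}

The cap $s/(s-1)$ on the quantum gain of a scattering lens comes from discarding the light around the focus. When that light is used as a noise reference, the gain is $u^\dagger(1-\kappa tt^\dagger)^{-1}u$. It is optimal for bright illumination and lowers the dose needed for a given SNR or resolution. The same resolvent, taken at $\kappa=1-1/N$, determines the best precision for any input state up to a constant. For an ideal diffusive lens the open channels make the Fisher information grow as $N^{3/2}$, and one squeezer with homodyne detection attains at least $89\%$ of the optimum.

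\section*{Methods}

We use two standard facts. Any observable $\hat X$ gives $I\ge(\partial_\theta\langle\hat X\rangle)^2/\Var\,\hat X$ \cite{braunstein1994}. Any purification $|\Phi_\theta\rangle$ of the observed state gives \cite{fujiwara2008,escher2011}
\begin{equation}
I\le4\big(\|\partial_\theta\Phi\|^2-|\langle\Phi|\partial_\theta\Phi\rangle|^2\big).
\label{purif}
\end{equation}
In the upper bounds the input may be taken pure, since a purifying system can be added to the idler.

\subsection*{Variance of the compensated photon number}

Write $\hat b=t\alpha+\delta\hat b$. Since $u+h=w/G$, Eq.~(\ref{mhat}) becomes
\begin{equation}
\hat m=n+\frac{\sqrt n}{G}\hat X[\delta\hat b_w]+\delta\hat b_u^\dagger\delta\hat b_u .
\end{equation}
The fluctuations are Gaussian with zero mean, so the linear and quadratic terms are uncorrelated. From $\hat b_w=\hat a_{t^\dagger w}+\hat v_{\rho^\dagger w}$ and $V=\T/\lambda+\rho\rho^\dagger$,
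\begin{equation}
\Var\,\hat X[\hat b_w]=\|t^\dagger w\|^2/\lambda+\|\rho^\dagger w\|^2=w^\dagger Vw .
\label{varw}
\end{equation}
This holds for any $w$ when $t^\dagger w$ is the squeezed wavefront, and it equals $G$ for $w=V^{-1}u$.

The mode $\delta\hat b_u$ is the squeezed vacuum attenuated by $\xi=|u^\dagger\T w|^2/\|t^\dagger w\|^2\le T_b$. Before attenuation its photon number has mean $\sinh^2g$ and variance $2\sinh^2g\cosh^2g$. Binomial loss then gives the remaining terms of Eq.~(\ref{var}).

\subsection*{Average over disorder}

Let $\varphi$ be continuous on $[0,1]$. For fixed eigenvalues, $u^\dagger\varphi(\T)u$ has Haar mean $M^{-1}\mathrm{Tr}\,\varphi(\T)$ and variance at most $\max|\varphi|^2/(M+1)$. It therefore converges in probability to the average over Eq.~(\ref{bimodal}). This applies to $T_b$, $G$ and $G'=dG/d\lambda$ at each fixed $\lambda$. With $\zeta=\tanh x$ we have $T=1-\zeta^2$ and $T\,dx=d\zeta$. Thus
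\begin{equation}
G-1=\frac1s\int_0^s\frac{\kappa T\,dx}{1-\kappa T}
=\frac1s\int_0^{\tanh s}\frac{\kappa\,d\zeta}{1-\kappa+\kappa\zeta^2},
\end{equation}
which is Eq.~(\ref{Gdiff}), because $\kappa/(1-\kappa)=\nu^2$. As $\lambda\to\infty$, that formula gives
\begin{equation}
G\simeq\frac{\pi\sqrt\lambda}{2s},\qquad G'\simeq\frac{\pi}{4s\sqrt\lambda}.
\label{asym}
\end{equation}

When the focus and the reflected light are detected, the Schur complement of the reflected block is
\begin{align}
1/G_{\rm refl}&=1-\kappa T_b-\kappa^2u^\dagger tr^\dagger(1-\kappa rr^\dagger)^{-1}rt^\dagger u\nonumber\\
&=1-\kappa\,u^\dagger\T(1-\kappa+\kappa\T)^{-1}u ,
\end{align}
where $r^\dagger r=1-t^\dagger t$ was used. The average of the subtracted term is $s^{-1}\int_0^{\tanh s}\kappa\,d\zeta/(1-\kappa\zeta^2)$, which gives Eq.~(\ref{refl}).

For incomplete control, let $y(\kappa)=\lim M^{-1}\mathrm{Tr}[\kappa\T(1-\kappa\T)^{-1}]$, and let $\chi(y)$ be its inverse function. By Eq.~(\ref{Gdiff}), $\chi=\mu^2/(1+\mu^2)$ at $y=(\mu/s)\arctan(\mu\tanh s)$. Filtering $t$ by an asymptotically free projector of relative rank $m$ multiplies $\chi(y)$ by $(1+y)/(m+y)$; see Eqs.~(6)--(10) in the supplement of Ref.~\cite{goetschy2013}. We apply this once for each side of the lens. The focus is isotropic in a space of dimension $m_2M$, so $G-1=y/m_2$. The branch through $y=0$ gives Eq.~(\ref{filter}).

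\subsection*{An identity for the unobserved light}

All the upper bounds use the same combination of unobserved modes,
\begin{equation}
\hat d=\kappa V^{-1}tr^\dagger\hat c .
\end{equation}
Unitarity in Eq.~(\ref{io}) gives $r^\dagger\hat c=(1-t^\dagger t)\hat a-t^\dagger\rho\hat v$. Substitution yields
\begin{equation}
\hat y\equiv\hat b-\hat d=V^{-1}\big(t\hat a/\lambda+\rho\hat v\big)=tf\hat a+V^{-1}\rho\hat v,
\qquad f=\big[\lambda-(\lambda-1)t^\dagger t\big]^{-1}.
\label{y}
\end{equation}
Here $0<f\le1$. The singular value decomposition of $t$ shows that
\begin{equation}
V^{-1}=\lambda\,tf^2t^\dagger+V^{-1}\rho\rho^\dagger V^{-1}=1+(\lambda-1)\,tft^\dagger .
\label{ids}
\end{equation}
For the focus we put $p=t^\dagger u$, $q=fp$ and $z=\rho^\dagger V^{-1}u$, so that $\hat y_u=\hat a_q+\hat v_z$. Equation~(\ref{ids}) and differentiation of $G$ give
\begin{equation}
\|p\|^2=T_b,\qquad \lambda\|q\|^2+\|z\|^2=G,\qquad \|q\|^2=G',\qquad p^\dagger q=\frac{G-1}{\lambda-1}.
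\label{pqz}
\end{equation}

\subsection*{Derivation of the optimum for bright light}

The object is $O=1-(1-\tau)uu^\dagger$. Let a tilde mark the quantities built from $\tilde t=Ot$ at the operating point $\theta_0$, with the loss port of the object included among the unobserved modes. Then $\tilde V=OVO^\dagger+(1-|\tau|^2)uu^\dagger$. The vector $w_\tau=u+\tau^*h$ satisfies $O^\dagger w_\tau=\tau^*w/G$ and $u^\dagger w_\tau=1$. Hence
\begin{equation}
\tilde Vw_\tau=\big(1-|\tau|^2+|\tau|^2/G\big)u,\qquad
1/\tilde G=1-|\tau|^2+|\tau|^2/G .
\label{Gtilde}
\end{equation}

To attain the bound, we fix the mode $w_\tau$ at $\theta_0$ and measure its quadrature along $\partial_\theta\tau$. The mean has slope $2\sqrt n|\partial_\theta\tau|$. Since $\tilde t^\dagger w_\tau\propto t^\dagger w$, squeezing this wavefront at the matching angle gives the variance $w_\tau^\dagger\tilde Vw_\tau=1/\tilde G$, by Eq.~(\ref{varw}). This yields the leading term of Eq.~(\ref{bright}).

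For the converse, let $|\phi_\theta\rangle$ be the joint state of all outputs and the idler when $\alpha=0$. The actual joint state differs from it by displacements. Those on unobserved modes do not affect $I$, and neither do those independent of $\theta$. We may therefore apply Eq.~(\ref{purif}) to
\begin{equation}
|\Phi_\theta\rangle=\exp\big\{\sqrt n\,[\tau(\theta)-\tau(\theta_0)]\,\hat y_u^\dagger-{\rm h.c.}\big\}|\phi_\theta\rangle ,
\end{equation}
where $\hat y_u=\hat a_{\tilde q}+\hat v_{\tilde z}$ is now built from $\tilde t$.

In the state $|\psi\rangle$, two conjugate quadrature variances of any normalized input mode have product at least $1$ and sum at most $4\sinh^2g+2=\lambda+1/\lambda$. Each is thus at most $\lambda$. Every quadrature of $\hat y_u$ then has variance at most $\lambda\|\tilde q\|^2+\|\tilde z\|^2=\tilde G$. The triangle inequality gives
\begin{equation}
\tfrac12\sqrt I\le|\partial_\theta\tau|\sqrt{n\tilde G}+\|\partial_\theta\phi\| .
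\end{equation}
The last term is independent of $\alpha$. It is finite because the object is a differentiable beam splitter or phase shifter and $|\psi\rangle$ has finite photon-number variance. This proves Eq.~(\ref{bright}).

\subsection*{Derivation of the bounds for an arbitrary lens}

\subsubsection*{Lower bound}

The known unitary $O_{\theta_0}$ can be undone at the detector, so we set it to $1$. Let $\alpha$ be a top eigenvector of $t^\dagger KV^{-1}Kt$, with $\|\alpha\|^2=N_c$. The mean output changes at the rate $\delta=iKt\alpha$. We measure $\hat X[\hat b_w]$ with $w=V^{-1}\delta$, and squeeze the wavefront $t^\dagger w$. The slope is $2\delta^\dagger V^{-1}\delta$, and by Eq.~(\ref{varw}) the variance is $\delta^\dagger V^{-1}\delta$. Thus
\begin{equation}
I\ge4N_cW(\lambda).
\label{lower}
\end{equation}
Let $N_s=\sinh^2g$, and let $\gamma\le1$ be the squared overlap of the normalized coherent and squeezed wavefronts. Splitting $\hat N$ into constant, linear and quadratic terms as above gives
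\begin{equation}
\langle\hat N^2\rangle\le(N_c+N_s)^2+2N_s(N_s+1)+N_c[1+\gamma(\lambda-1)] .
\label{budget}
\end{equation}
We have $N_s\le\lambda/4$ and $2N_s(N_s+1)\le\lambda^2/8$. For $\lambda=N$ and $N_c=2N/5$, the right side is at most $(0.65^2+0.125+0.4)N^2<N^2$. Equation~(\ref{lower}) then gives the left side of Eq.~(\ref{twosided}).

\subsubsection*{Upper bound}

The object is generated by $\hat b^\dagger K\hat b$. Adding a Hermitian generator on the unobserved modes leaves the observed state unchanged. We choose
\begin{equation}
\hat H=\hat b^\dagger K\hat b-\hat d^\dagger K\hat d=\hat b^\dagger K\hat y+\hat y^\dagger K(\hat b-\hat y).
\end{equation}
Equation~(\ref{purif}) gives $I\le4\|\hat H\Psi\|^2$, where $\Psi$ is the input state together with the vacuum of $\hat v$. Put $\Gamma=t^\dagger Kt$. Since $\hat v\Psi=0$, Eq.~(\ref{y}) gives
\begin{align}
\hat H\Psi&=\big(\hat a^\dagger\mathsf A\hat a+\hat v^\dagger\mathsf B\hat a\big)\Psi,\nonumber\\
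\mathsf A&=\Gamma f+f\Gamma(1-f),\qquad
\mathsf B=\rho^\dagger Ktf+\rho^\dagger V^{-1}Kt(1-f).
\label{AB}
\end{align}
The matrix $\mathsf A$ is Hermitian. The two terms of $\hat H\Psi$ are orthogonal, so
\begin{equation}
\|\hat H\Psi\|^2=\langle(\hat a^\dagger\mathsf A\hat a)^2\rangle+\langle\hat a^\dagger\mathsf B^\dagger\mathsf B\hat a\rangle .
\label{Hnorm}
\end{equation}

To bound the two matrices together, write
\begin{equation}
\begin{pmatrix}\sqrt\lambda\,\mathsf A\\ \mathsf B\end{pmatrix}=C_1(1-f)+C_2f,\qquad
C_1=\begin{pmatrix}\sqrt\lambda\,ft^\dagger\\ \rho^\dagger V^{-1}\end{pmatrix}Kt,\qquad
C_2=\begin{pmatrix}\sqrt\lambda\,t^\dagger\\ \rho^\dagger\end{pmatrix}Kt .
\end{equation}
By Eq.~(\ref{ids}),
\begin{equation}
C_1^\dagger C_1=t^\dagger KV^{-1}Kt=t^\dagger K^2t+(\lambda-1)\Gamma f\Gamma,\qquad
C_2^\dagger C_2=t^\dagger K^2t+(\lambda-1)\Gamma^2 .
\end{equation}
Thus $\|C_1\|^2=W$, and each of the two positive terms of $C_1^\dagger C_1$ has norm at most $W$. Since $\|f^{1/2}\Gamma^2f^{1/2}\|=\|\Gamma f\Gamma\|$, it follows that $\|C_2f^{1/2}\|^2\le2W$. For a unit vector $x$,
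\begin{equation}
\|C_1(1-f)x+C_2fx\|\le\sqrt W\big(\|(1-f)x\|+\sqrt2\,\|f^{1/2}x\|\big)\le\sqrt{3W},
\end{equation}
by the Cauchy--Schwarz inequality and $(1-f)^2+f\le1$. Hence $\lambda\mathsf A^2+\mathsf B^\dagger\mathsf B\le3W$.

In the $j$-photon sector, $\hat a^\dagger\mathsf A\hat a=\sum_{i=1}^j\mathsf A_i$ is a sum of commuting one-photon operators, and its square is at most $j\sum_i\mathsf A_i^2$. The operator averaged in Eq.~(\ref{Hnorm}) conserves photon number, and in this sector it is at most $j\|j\mathsf A^2+\mathsf B^\dagger\mathsf B\|\le3W\max(j,j^2/\lambda)$. Finally, take $\lambda=N$ and use $\max(j,j^2/N)\le j^2/N+N/4$. This gives
\begin{equation}
I\le12\,W(N)\big(\langle\hat N^2\rangle/N+N/4\big)\le15\,N\,W(N).
\end{equation}

\subsection*{Derivation of the $3/2$ law}

\subsubsection*{Lower bound}

For $K=uu^\dagger$ the coherent and squeezed wavefronts lie along $p$ and $q$. By Eqs.~(\ref{asym}) and (\ref{pqz}), their overlap is $\gamma=(p^\dagger q)^2/(T_bG')=O(\lambda^{-1/2})$. Take $N_c=3N_s$. Since $\lambda\simeq4N_s$, Eq.~(\ref{budget}) gives $\langle\hat N^2\rangle\le18N_s^2+O(N_s^{3/2})$. The choice $N_s=[1-o(1)]N/\sqrt{18}$ is therefore allowed. Equation~(\ref{lower}) gives
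\begin{equation}
I\ge12N_sT_bG\simeq\frac{12\pi T_b}{s}N_s^{3/2},
\end{equation}
which is the left side of Eq.~(\ref{law}).

\subsubsection*{Upper bound}

With $\sigma=\rho^\dagger u$, Eq.~(\ref{AB}) becomes $\mathsf A=pq^\dagger+qp^\dagger-qq^\dagger$ and $\mathsf B=zp^\dagger+(\sigma-z)q^\dagger$. Let $q_\perp$ be the part of $q$ orthogonal to $p$. We separate the leading parts
\begin{equation}
\mathsf A_0=pq_\perp^\dagger+q_\perp p^\dagger,\qquad \mathsf B_0=zp^\dagger .
\end{equation}

The remainder $\mathsf A-\mathsf A_0=2(p^\dagger q)pp^\dagger/T_b-qq^\dagger$ is a difference of positive matrices. Its norm is at most $2p^\dagger q$, because $\|q\|^2\le p^\dagger q$. It contributes at most $2Np^\dagger q$ to $\|\hat H\Psi\|$. Also $\sigma-z=-\kappa\rho^\dagger\T V^{-1}u$, so $\|\sigma-z\|^2\le\|z\|^2\le G$. The remainder $\mathsf B-\mathsf B_0$ thus contributes at most $\sqrt{NGG'}$.

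Let $\hat a_1,\hat a_2$ be the normalized modes along $p$ and $q_\perp$, with photon numbers $\hat n_1,\hat n_2$. For $\hat L=\hat a_1^\dagger\hat a_2$,
\begin{equation}
(\hat L+\hat L^\dagger)^2\le2(\hat L\hat L^\dagger+\hat L^\dagger\hat L)\le4\hat n_1\hat n_2+2\hat N .
\end{equation}
Put $\beta=\|z\|^2/(4G')=(G-\lambda G')/(4G')$. Using $\|q_\perp\|^2\le G'$ and $\hat n_2\le\hat N-\hat n_1$, the leading parts contribute a vector of squared norm at most
\begin{equation}
T_bG'\big\langle4\hat n_1(\hat N-\hat n_1+\beta)+2\hat N\big\rangle
\le T_bG'\big\langle(\hat N+\beta)^2+2\hat N\big\rangle .
\end{equation}
Since $\langle\hat N\rangle\le N$, we obtain for any lens and any $\lambda>1$
\begin{equation}
\tfrac12\sqrt{I_{\max}(N)}\le\sqrt{T_bG'\big[(N+\beta)^2+2N\big]}+2N\,\frac{G-1}{\lambda-1}+\sqrt{NGG'} .
\label{fine}
\end{equation}

Now let $M\to\infty$ and choose $\lambda=4N/3$. By Eq.~(\ref{asym}), $\beta\simeq\lambda/4$ and so $N+\beta\simeq\lambda$. The square of the first term is asymptotic to $\pi T_b\lambda^{3/2}/(4s)$. The other two terms are $O(N^{1/2})$ and are negligible against the first. Hence $I_{\max}\le[1+o(1)]\,\pi T_b(4N/3)^{3/2}/s$, which is the right side of Eq.~(\ref{law}).

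\subsection*{Super-resolution factor}

In Ref.~\cite{b2005} the reconstructed amplitudes are $\hat b_{u_k}/\sqrt{\Lambda_k}$, where the $u_k$ are orthonormal modes passed by the pupil. Their means are $A_k$. For bright light, the fluctuation of the reconstructed photon number $\sum_{k<Q}\hat b_{u_k}^\dagger\hat b_{u_k}/\Lambda_k$ is the single quadrature $\hat X[\delta\hat b_x]$, with
\begin{equation}
x=\sum_{k<Q}\frac{A_k}{\sqrt{\Lambda_k}}\,u_k .
\end{equation}
Its vacuum variance $\|x\|^2$ is the denominator of Eq.~(\ref{BK}). We apply Eqs.~(\ref{modes}) and (\ref{varw}) with $x/\|x\|$ in place of $u$, which lowers this variance to $\|x\|^2/G$. In this model $x$ is fixed by the imaging optics and the prescribed mean field, independently of the disorder. Therefore $G$ has the same limit as for the focus, and Eq.~(\ref{J}) follows.

\begin{thebibliography}{99}
\bibitem{vellekoop2007} Vellekoop, I. M. \& Mosk, A. P. Focusing coherent light through opaque strongly scattering media. \textit{Opt. Lett.} \textbf{32}, 2309 (2007).
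\bibitem{van2011} van Putten, E. G. \textit{et al.} Scattering lens resolves sub-100 nm structures with visible light. \textit{Phys. Rev. Lett.} \textbf{106}, 193905 (2011).
\bibitem{bouchet2021} Bouchet, D., Rotter, S. \& Mosk, A. P. Maximum information states for coherent scattering measurements. \textit{Nat. Phys.} \textbf{17}, 564 (2021).
\bibitem{li2021} Li, D. \& Yao, Y. Scattering-lens based quantum imaging beyond shot noise. arXiv:2104.09071 (2021).
\bibitem{rachbauer2024} Rachbauer, L. M., Bouchet, D., Leonhardt, U. \& Rotter, S. How to find optimal quantum states for optical micromanipulation and metrology in complex scattering problems: tutorial. arXiv:2403.03766 (2024).
\bibitem{weimar2026} Weimar, M., Liu, S., H\"upfl, J., He, Q., Rotter, S. \& Vitagliano, G. From classical scattering data to Heisenberg-scaling multiparameter sensing. arXiv:2612.07464 (2026).
\bibitem{escher2011} Escher, B. M., de Matos Filho, R. L. \& Davidovich, L. General framework for estimating the ultimate precision limit in noisy quantum-enhanced metrology. \textit{Nat. Phys.} \textbf{7}, 406 (2011).
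\bibitem{demkowicz2012} Demkowicz-Dobrza\'nski, R., Ko{\l}ody\'nski, J. \& Gu\c{t}\u{a}, M. The elusive Heisenberg limit in quantum-enhanced metrology. \textit{Nat. Commun.} \textbf{3}, 1063 (2012).
\bibitem{nadarloo2026} Nadarloo, A. \& Gholami Ahangaran, M. The tuning budget of light. arXiv:2612.01536 (2026).
\bibitem{dorokhov1984} Dorokhov, O. N. On the coexistence of localized and extended electronic states in the metallic phase. \textit{Solid State Commun.} \textbf{51}, 381 (1984).
\bibitem{beenakker1997} Beenakker, C. W. J. Random-matrix theory of quantum transport. \textit{Rev. Mod. Phys.} \textbf{69}, 731 (1997).
\bibitem{nazarov1994} Nazarov, Y. V. Limits of universality in disordered conductors. \textit{Phys. Rev. Lett.} \textbf{73}, 134 (1994).
\bibitem{goetschy2013} Goetschy, A. \& Stone, A. D. Filtering random matrices: the effect of incomplete channel control in multiple scattering. \textit{Phys. Rev. Lett.} \textbf{111}, 063901 (2013); arXiv:1304.5562.
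\bibitem{braunstein1994} Braunstein, S. L. \& Caves, C. M. Statistical distance and the geometry of quantum states. \textit{Phys. Rev. Lett.} \textbf{72}, 3439 (1994).
\bibitem{hofmann2009} Hofmann, H. F. All path-symmetric pure states achieve their maximal phase sensitivity in conventional two-path interferometry. \textit{Phys. Rev. A} \textbf{79}, 033822 (2009).
\bibitem{b2005} Beskrovnyy, V. N. \& Kolobov, M. I. Quantum limits of super-resolution in reconstruction of optical objects. \textit{Phys. Rev. A} \textbf{71}, 043802 (2005).
\bibitem{pinel2012} Pinel, O. \textit{et al.} Ultimate sensitivity of precision measurements with intense Gaussian quantum light: a multimodal approach. \textit{Phys. Rev. A} \textbf{85}, 010101 (2012).
\bibitem{zhuang2018} Zhuang, Q., Zhang, Z. \& Shapiro, J. H. Distributed quantum sensing using continuous-variable multipartite entanglement. \textit{Phys. Rev. A} \textbf{97}, 032329 (2018).
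\bibitem{latune2013} Latune, C. L., Escher, B. M., de Matos Filho, R. L. \& Davidovich, L. Quantum limit for the measurement of a classical force coupled to a noisy quantum-mechanical oscillator. \textit{Phys. Rev. A} \textbf{88}, 042112 (2013).
\bibitem{reciprocity2026} Reciprocity bounds quantum sensing of local frequency shifts in passive networks. arXiv:2612.33601 (2026), Proposition S1.
\bibitem{brida2010} Brida, G., Genovese, M. \& Ruo Berchera, I. Experimental realization of sub-shot-noise quantum imaging. \textit{Nat. Photonics} \textbf{4}, 227 (2010).
\bibitem{sloan2025} Sloan, J. \textit{et al.} Programmable control of the spatiotemporal quantum noise of light. arXiv:2509.03482 (2025).
\bibitem{fujiwara2008} Fujiwara, A. \& Imai, H. A fibre bundle over manifolds of quantum channels and its application to quantum statistics. \textit{J. Phys. A} \textbf{41}, 255304 (2008).
\bibitem{kolodynski2013} Ko{\l}ody\'nski, J. \& Demkowicz-Dobrza\'nski, R. Efficient tools for quantum metrology with uncorrelated noise. \textit{New J. Phys.} \textbf{15}, 073043 (2013).
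\end{thebibliography}

\end{document}
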